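\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\O}{\mathcal{O}}

\begin{document}

\title[Pair correlations for sequences of polynomials]{A short proof of Baker's pair correlation theorem for sequences of polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{11K06}
\keywords{Uniform distribution, Poissonian pair correlations, coupling.}

\begin{abstract}
Baker found conditions on a sequence of polynomials $(f_n)_{n=1}^{\infty}$ under which $(f_n(\alpha))_{n=1}^{\infty}$ has Poissonian pair correlations for almost every $\alpha>1$. We give a short, self-contained proof of his theorem. A small random displacement of $\alpha$ turns the sequence, up to a rotation and a negligible error, into independent uniform random variables modulo one. By convexity the displacement is a Lipschitz map, so it sends null sets to null sets, and the result follows from Fubini's theorem.
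\end{abstract}

\maketitle

\section{Introduction}

Write $\|\cdot\|$ for the distance to the nearest integer. For a real sequence $z=(z_n)_{n=1}^{\infty}$ and $s>0$, put
$$R_N(z,s):=\#\left\{1\leq m\neq n\leq N:\|z_n-z_m\|\leq \frac{s}{N}\right\}.$$
The sequence has \emph{Poissonian pair correlations} if $R_N(z,s)/N\to 2s$ for every $s>0$. The metric study of this property goes back to Rudnick and Sarnak \cite{RS} and to Rudnick and Zaharescu \cite{RZ}. The property implies uniform distribution modulo one \cite{ALP}, so it is natural to look for it in the setting of Koksma's theorem \cite{Koks}, which says that $(\alpha^n)_{n=1}^{\infty}$ is uniformly distributed for almost every $\alpha>1$. In this direction Baker proved the following.

\begin{theorem}[{\cite[Theorem 1.3]{Baker}}]
\label{main}
Let $(f_n)_{n=1}^{\infty}$ be real polynomials, write $d_n=\deg(f_n)$, and assume the following.
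\begin{enumerate}
\item $d_1<d_2<d_3<\cdots$.
\item Whenever $k>n$, the function $f_k-f_n$ is strictly increasing and convex on $(1,\infty)$.
\item Each $[a,b]\subset(1,\infty)$ admits a constant $c_{a,b}>0$ with
$$(f_k-f_n)'(\alpha)\geq c_{a,b}\,d_k\alpha^{d_k}\qquad(\alpha\in[a,b],\ k>n).$$
\item Each $[a,b]\subset(1,\infty)$ admits a constant $C_{a,b}>1$ with
$$C_{a,b}^{-1}\,\alpha^{d_k}\leq (f_k-f_n)(\alpha)\leq C_{a,b}\,\alpha^{d_k}\qquad(\alpha\in[a,b],\ k>n).$$
\item For each $[a,b]\subset(1,\infty)$, with $C_{a,b}$ as in $(4)$, all sufficiently large $n$ and all $k>n$ satisfy
$$\left(\frac{2d_k}{d_n}-1\right)\log C_{a,b}+(d_n-d_k)\log a-\log\left(d_k\left(\frac{d_k}{d_n}-1\right)\right)\leq-3\log k.$$
\end{enumerate}
Then $(f_n(\alpha))_{n=1}^{\infty}$ has Poissonian pair correlations for Lebesgue almost every $\alpha>1$.
\end{theorem}

The examples given in \cite{Baker} are $\alpha^{n!}$ and, for $k\geq2$, the sequences $\alpha^{n^k}$ and $1+\alpha+\cdots+\alpha^{n^k}$. Assumption (5) excludes $\alpha^n$. That sequence was treated by Aistleitner and Baker \cite{AB} using martingale approximation. Aistleitner, Baker, Technau and Yesha \cite{ABTY} then used oscillatory integrals to obtain correlations of every order for a wide class of sequences $\alpha^{a_n}$. The results of these two papers concern pure powers and do not contain Theorem \ref{main}.

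The proofs in \cite{Baker,AB,ABTY} all rest on bounding the variance in $\alpha$ of a correlation sum. This means estimating an integral for every choice of four or more indices, and distinguishing the ways in which the indices can coincide. The purpose of this paper is to prove Theorem \ref{main} without estimating any integral over $\alpha$.

The idea is to move $\alpha$ to the right in a succession of tiny steps. The $n$th step increases $(f_n-f_1)(\alpha)$ by a uniform random number from $[0,1]$. This randomises the $n$th term completely modulo one, and hardly disturbs the earlier terms. The point at which we arrive therefore satisfies the conclusion of the theorem with probability one. Convexity ensures that no step increases distances, and this turns ``with probability one'' into ``for almost every $\alpha$''. The argument is qualitative, and does not recover the variance bound that serves as an intermediate step in \cite{Baker}.

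Comparing a rapidly oscillating sequence with independent random variables is a classical strategy. The closest result we know is that of Aistleitner, Berkes and Tichy \cite[Theorem 3.2]{ABT}. Building on work of Gaposhkin, Hawkes, and Berkes and Philipp, they couple $(n_k\alpha)_{k=1}^{\infty}$ modulo one with an independent uniform sequence when the integers $n_k$ grow quickly. For pair correlations of independent and lacunary sequences see also \cite{BPT}. Our contribution is the explicit Lipschitz coupling described above. None of these earlier results is used in the proof.

\medskip
\noindent\textbf{Notation.} We write $X=\O(Y)$ if $|X|\leq CY$ for a constant $C$. The constant may depend on the sequences under discussion and on $a$, $b$ and $s$, but not on the indices $k$, $n$, $N$. A null set is a set of Lebesgue measure zero.

\section{Proof of Theorem \ref{main}}

The first lemma describes a single step of the displacement.

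\begin{lemma}
\label{step}
Let $g:(1,\infty)\to\R$ be differentiable and convex with $g'>0$, and let $y\in[0,1]$. Then $S(x):=g^{-1}(g(x)+y)$ is well defined and $1$-Lipschitz on $(1,\infty)$, and
$$x\leq S(x)\leq x+\frac{1}{g'(x)}.$$
\end{lemma}

\begin{proof}
Convexity gives $g(x+1/g'(x))\geq g(x)+1$, so $S(x)$ exists and lies in the stated range. Since $g'$ is non-decreasing, $S'(x)=g'(x)/g'(S(x))\in(0,1]$.
\end{proof}

Theorem \ref{main} will be a special case of the following criterion.

\begin{proposition}
\label{criterion}
Let $(g_n)_{n=1}^{\infty}$ be differentiable real functions on $(1,\infty)$, with $g_n$ convex and $g_n'>0$ for $n\geq2$. Suppose that for every $[a,b]\subset(1,\infty)$,
\begin{equation}
\label{gap}
\sum_{k>n}\,\sup_{[a,b]}\frac{g_n'}{g_k'}=\O(n^{-3})\qquad(n\geq2).
\end{equation}
Then $(g_n(\alpha))_{n=1}^{\infty}$ has Poissonian pair correlations for almost every $\alpha>1$.
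\end{proposition}

We need two elementary facts about pair correlations. The first is well known, and we include its standard proof for completeness.

\begin{lemma}
\label{random}
If the random variables $z_1,z_2,\ldots$ have independent fractional parts, each uniform on $[0,1)$, then $z$ almost surely has Poissonian pair correlations.
\end{lemma}

\begin{proof}
Let $N\geq2s$. The events $\|z_n-z_m\|\leq s/N$, for $m<n\leq N$, have probability $2s/N$ and are pairwise independent. Indeed, given two distinct pairs, choose an index that lies only in the first. Conditioning on the fractional parts at all other indices determines the second event and leaves the first with probability $2s/N$.

Hence $R_N(z,s)/N$ has mean $2s(1-1/N)$ and variance at most $4s/N$. By Chebyshev's inequality and the Borel--Cantelli lemma, almost surely $R_{j^2}(z,s)/j^2\to2s$ for all rational $s>0$. Now take any $s>0$ and rationals $0<s'<s<s''$. For large $N$ and $j=\lfloor\sqrt N\rfloor$ we have
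$$R_{j^2}(z,s')\leq R_N(z,s)\leq R_{(j+1)^2}(z,s'').$$
Divide by $N$, let $N\to\infty$, and then let $s',s''\to s$.
\end{proof}

\begin{lemma}
\label{stable}
If $z$ has Poissonian pair correlations and $w_n=z_n+\O(n^{-3})$, then $w$ has Poissonian pair correlations.
\end{lemma}

\begin{proof}
Fix $0<\epsilon<s$ and put $M=N^{2/5}$. For large $N$ we have $|w_n-z_n|\leq\epsilon/(2N)$ whenever $n>M$.

Let $t\in\R$. If $\ell$ indices $n\leq N$ satisfy $\|z_n-t\|\leq 2s/N$, then $\ell(\ell-1)\leq R_N(z,4s)=\O(N)$, so $\ell=\O(\sqrt N)$ uniformly in $t$. Consequently at most $M+\ell=\O(\sqrt N)$ indices $n\leq N$ satisfy $\|w_n-t\|\leq s/N$. The pairs with $\min(m,n)\leq M$ therefore contribute $\O(M\sqrt N)=\O(N^{9/10})$ to each of $R_N(z,s-\epsilon)$ and $R_N(w,s)$. For every other pair, $\|w_n-w_m\|$ and $\|z_n-z_m\|$ differ by at most $\epsilon/N$. Thus
$$R_N(z,s-\epsilon)-\O(N^{9/10})\leq R_N(w,s)\leq R_N(z,s+\epsilon)+\O(N^{9/10}).$$
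Divide by $N$, let $N\to\infty$, and then let $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{criterion}]
Let $B$ be the set of $\alpha>1$ for which the conclusion fails. It is a Borel set, because by monotonicity only rational $s$ need be considered. Fix $1<a<b$ and $0<\epsilon<\min(1,b-a)$. It suffices to show that $B\cap[a+\epsilon,b]$ is null.

\medskip
\noindent\textbf{The displacement.}
By \eqref{gap} with $n=2$, we can choose $r\geq2$ such that $\sum_{k>r}1/g_k'(a)\leq\epsilon$. Given $x\in[a,b]$ and $y=(y_n)\in[0,1]^{\N}$, set $x_0=\cdots=x_r=x$, and for $n>r$ define $x_n$ by
\begin{equation}
\label{recursion}
g_n(x_n)=g_n(x_{n-1})+y_n.
\end{equation}
By Lemma \ref{step} and convexity, $0\leq x_n-x_{n-1}\leq1/g_n'(a)$ for $n>r$. Hence the limit
$$T_y(x):=\lim_{n\to\infty}x_n$$
exists and lies in $[x,x+\epsilon]$. For fixed $y$, each map $x\mapsto x_n$ is a composition of $1$-Lipschitz maps, so $T_y$ is $1$-Lipschitz on $[a,b]$. The map $(x,y)\mapsto T_y(x)$ is Borel, being a pointwise limit of continuous maps.

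\medskip
\noindent\textbf{The displaced point almost surely avoids $B$.}
Fix $x$, let $y_1,y_2,\ldots$ be independent and uniform on $[0,1]$, and put $z_n:=g_n(x_{n-1})+y_n$ for $n\geq1$. The variables $y_1,\ldots,y_{n-1}$ determine $x_{n-1}$ and $z_1,\ldots,z_{n-1}$, and conditionally on them $z_n$ is uniform modulo one. So the $z_n$ have independent uniform fractional parts.

For $k>n>r$, Cauchy's mean value theorem and \eqref{recursion} give
$$0\leq g_n(x_k)-g_n(x_{k-1})\leq y_k\sup_{[a,b+1]}\frac{g_n'}{g_k'}.$$
Summing over $k>n$, and using $g_n(x_n)=z_n$ together with \eqref{gap} for $[a,b+1]$, we obtain
$$g_n(T_y(x))=z_n+\O(n^{-3})\qquad\text{as }n\to\infty.$$
By Lemmas \ref{random} and \ref{stable}, $T_y(x)\notin B$ almost surely.

\medskip
\noindent\textbf{Conclusion.}
This holds for every $x\in[a,b]$, so by Fubini's theorem there is a $y$ for which $T_y^{-1}(B)$ is null. Since $T_y(a)\leq a+\epsilon$ and $T_y(b)\geq b$, the image of the continuous map $T_y$ contains $[a+\epsilon,b]$. Therefore
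$$B\cap[a+\epsilon,b]\subseteq T_y\big(T_y^{-1}(B)\big).$$
The right hand side is a Lipschitz image of a null set, and so it is null.
\end{proof}

It remains to check that the assumptions of Theorem \ref{main} imply \eqref{gap}.

\begin{proof}[Proof of Theorem \ref{main}]
Put $g_n:=f_n-f_1$. The sequences $(f_n(\alpha))$ and $(g_n(\alpha))$ have the same differences, and hence the same pair correlations. For $n\geq2$, assumptions (1)--(3) show that $d_n\geq1$, that $g_n$ is convex and that $g_n'>0$.

Fix $[a,b]\subset(1,\infty)$. For $x\in[a,b]$ and $n\geq 2$, convexity and (4) give
$$g_n'(x)\leq d_n\big(g_n(x+1/d_n)-g_n(x)\big)\leq C_{a,b+1}\,d_n(x+1/d_n)^{d_n}\leq e\,C_{a,b+1}\,d_nx^{d_n}.$$
Write $\Delta_n:=d_{n+1}-d_n$. Combining this bound with (3) and (1), we get
$$\sum_{k>n}\,\sup_{[a,b]}\frac{g_n'}{g_k'}=\O\Big(\sum_{k>n}a^{d_n-d_k}\Big)=\O\big(a^{-\Delta_n}\big).$$
Finally, apply (5) to the interval $[\sqrt a,b]$ with $k=n+1$, and discard its first term, which is positive. For large $n$ this yields
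$$n^3\leq\frac{d_{n+1}}{d_n}\,\Delta_n\,a^{\Delta_n/2}\leq(1+\Delta_n)\,\Delta_n\,a^{\Delta_n/2}=\O\big(a^{\Delta_n}\big).$$
So \eqref{gap} holds, and Proposition \ref{criterion} completes the proof.
\end{proof}

\end{document}
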